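\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\title{Equivariant $\alpha$-induction and Lagrangian algebras in the neutral double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\newtheorem{eg}[defi]{Example}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
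\newcommand\rev{\mathrm{rev}}
\newcommand\one{\mathbf{1}}
\newcommand\LR{\Theta^G_{\mathrm{LR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\newcommand\iHom{\underline{\Hom}}
\newcommand\iEnd{\underline{\End}}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group and let $\cC$ be a $G$-braided tensor category. For a neutral symmetric special simple equivariant Frobenius algebra $A$ in a spherical fusion category $\cC$ of nonzero dimension, Oikawa identified the equivariant $\alpha$-induction algebra $\Theta^G_\alpha(A)$ with the equivariant full center. We prove this identification for every $\cC$ and every neutral equivariant algebra. When $\cC_e$ is finite and $A$ is simple, we compute the dimension of each twisted sector. When $\cC_e$ is also nondegenerate, we determine the image and the fibers of the construction, for an arbitrary group, in any characteristic and without semisimplicity. For a faithful grading the result is a bijection between equivariant module categories and $G$-Lagrangian algebras, an equivariant form of the theorem of Kong and Runkel. In particular, equivariant $\alpha$-induction always produces a modular invariant of a finite orbifold of a completely rational net, and we characterize the modular invariants that arise.
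\end{abstract}

\tableofcontents

\section{Introduction}

A rational chiral conformal field theory has a modular tensor category $\cB$ of representations, and a two-dimensional theory built from it is described by a commutative algebra in $\cB\boxtimes\cB^\rev$. Modular invariance corresponds to this algebra having the largest possible dimension, in which case it is called \emph{Lagrangian}. Using $\alpha$-induction \cite{BEK}, Rehren \cite{Reh} attached a commutative algebra $\Theta_\alpha(A)$ to each simple Q-system $A$ in $\cB$, and Bischoff, Kawahigashi and Longo \cite{BKL} identified it with the full center of $A$. By the work of Kong and Runkel \cite{KR08,KR09}, see also \cite{DMNO,BKL}, the algebra $\Theta_\alpha(A)$ is always Lagrangian, it determines the Morita class of $A$, and every Lagrangian algebra is of this form. Shimizu and Yadav \cite{SY}, building on \cite{CSZ,OU}, recently extended the correspondence between module categories and Lagrangian algebras to finite tensor categories.

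In the presence of a symmetry group $G$, the category $\cB$ is the neutral part of a $G$-braided category $\cC$ of twisted representations \cite{Mu}, for which Nojima \cite{Noj} introduced $\alpha$-induction. Oikawa \cite[Theorem 4.15]{Oik} constructed the equivariant analogue $\Theta_\alpha^G(A)$ of Rehren's algebra in a category $D(\cC)$ called the neutral double, and showed in \cite[Theorem 5.25]{Oik} that it is isomorphic to an equivariant full center $Z^G(A)$. The latter theorem assumes that $\cC$ is a spherical fusion category of nonzero dimension and that $A$ is a neutral symmetric special simple equivariant Frobenius algebra. For a completely rational net $\cA$ and a finite group $G$, it is shown in \cite[Theorem 4.25]{Oik} that $\Theta^G_\alpha(A)$ yields a modular invariant of $\cA^G$ provided that $\dim\Theta^G_\alpha(A)=|G|\dim\Rep\cA$. That article does not determine when this equality holds, what $\Theta^G_\alpha(A)$ remembers about $A$, or which algebras arise.

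This article has three main results. First, we construct $\Theta_\alpha^G(A)$ and prove $\Theta^G_\alpha(A)\cong Z^G(A)$ for every $G$-braided tensor category and every neutral equivariant algebra (Theorem \ref{thm_center}). None of the other assumptions above is needed.

Second, we compute all the twisted sectors when $\cB=\cC_e$ is finite and $A$ is simple (Theorem \ref{thm_dimension}). The component $\Theta^G_\alpha(A)_g$ vanishes outside an explicit normal subgroup, and on this subgroup
\[
\FP\Theta_\alpha^G(A)_g=\FP\cB\cdot\FP\Gamma,
\]
where $\Gamma$ is the transparent part of the center of $A$. We also extend the equivariant Frobenius property to nonsemisimple modular categories and nonspecial algebras (Theorem \ref{thm_frobenius}).

Third, and principally, we prove the equivariant Kong--Runkel theorem (Theorem \ref{thm_classification}). Let $\cB$ be finite and nondegenerate and let $G$ be arbitrary. If the grading is faithful, then equivariant $\alpha$-induction is a bijection from indecomposable exact $\cB$-module categories with a $G$-equivariant structure onto \emph{$G$-Lagrangian algebras} in $D(\cC)$. If the grading has support $S\neq G$, there is a single obstruction to existence, in $H^3(G/S,k^\times)$, and the realizations form a torsor over $H^2(G/S,k^\times)$. For finite $G$, module categories can be replaced by equivariant Morita classes of algebras. For infinite $G$ this is false, and we give the exact condition (Proposition \ref{prop_algebras}). As an application, the dimension condition of \cite[Theorem 4.25]{Oik} always holds, and we describe precisely the modular invariants of $\cA^G$ so obtained (Theorem \ref{thm_nets}). We do not give a classification for degenerate $\cB$.

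Several ideas come from earlier work. Our definition of $\Theta^G_\alpha(A)$ is a twisted form of Davydov's universal property of the full center \cite{Dav}. For trivial $G$ and unitary $\cB$, the dimension formula amounts to \cite[Proposition 3.1]{BE}, and its proof uses the correspondence between subalgebras and subcategories of \cite[Section 4]{DMNO}. Frobenius forms on nonsemisimple full centers were constructed for trivial $G$ in \cite{FS}. The classification takes the theorem of \cite{SY}, which is its case $G=\{e\}$, as an input, while the case $\cB=\mathrm{Vec}$ goes back to Turaev's crossed algebras \cite{Tur}. Related results for finite groups are the graded Morita theory of \cite{GJS} and the obstruction theory for module categories in \cite{MM}. For finite groups one can also pass to the equivariantization (Proposition \ref{prop_induction}), but our main arguments do not do so.

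Section \ref{sec_prelim} fixes notation and states the results that we quote. Section \ref{sec_center} constructs $\Theta^G_\alpha$ for algebras and for module categories. Section \ref{sec_dimension} treats dimensions and Frobenius forms. Section \ref{sec_classification} contains the classification and its applications.

\section{Preliminaries}
\label{sec_prelim}

\subsection{The neutral double}

In this subsection, we describe the neutral double and a tensor functor from it to the neutral part.

The field $k$ is algebraically closed of any characteristic, and we use the terminology of \cite{EGNO}. We write $XY$ for $X\otimes Y$ and suppress the coherence isomorphisms of tensor products and group actions. A \emph{$G$-braided tensor category} is a graded tensor category $\cC=\bigoplus_{g\in G}\cC_g$ with an action $X\mapsto{}^gX$ such that ${}^g\cC_h\subset\cC_{ghg^{-1}}$, and with natural isomorphisms $b_{X,Y}\colon XY\to{}^gY\,X$ for $X\in\cC_g$ that satisfy the hexagon identities and are preserved by the action. This is \cite[Definition 2.11]{Oik} without the pivotal structure. The braid relations hold, so isotopic braids with homogeneous strands define the same morphism. Throughout, we put
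\[
\cB\coloneqq\cC_e,\qquad S\coloneqq\{g\in G\mid\cC_g\neq0\}.
\]
The support $S$ is a normal subgroup. If $\cB$ is finite, then so is each $\cC_g$: tensoring a projective generator of $\cB$ with a nonzero object of $\cC_g$ gives a projective generator.

An \emph{equivariant algebra} is an algebra $(A,m,\eta)$ with algebra isomorphisms $z_g\colon{}^gA\to A$ such that $z_{gh}=z_g\,{}^gz_h$. It is \emph{neutral} if it has degree $e$, and \emph{$G$-commutative} if $m(z_g\otimes\id)b_{A_g,A}=m$ on $A_gA$ for all $g$. An algebra is \emph{simple} if it has exactly two ideals; an equivariant structure plays no role here. For special Frobenius algebras in fusion categories, this agrees with the notion used in \cite{Oik}.

The \emph{neutral double} $\cD=D(\cC)$ has components $\cD_g=\cC_g\boxtimes\cC_{g^{-1}}$ and the diagonal action. For $W_i=X_i\boxtimes Y_i\in\cD_{g_i}$, its tensor product and $G$-braiding are
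\[
W_1W_2=X_1X_2\boxtimes({}^{g_2^{-1}}Y_1)Y_2,\qquad b_{W_1,W_2}=b_{X_1,X_2}\boxtimes b_{Y_2,Y_1}^{-1}.
\]
These are the formulas of \cite[Section 4.1]{Oik}, and they make sense without semisimplicity. Let $T\colon\cD\to\cB$ be the exact functor with $T(X\boxtimes Y)=XY$. For $W=X\boxtimes Y\in\cD_g$ and $V\in\cB$, put
\begin{align*}
J&\coloneqq\id\otimes b^{-1}\otimes\id\colon X_1Y_1X_2Y_2\to X_1X_2({}^{g_2^{-1}}Y_1)Y_2,\\
c_{W,V}&\coloneqq(b_{X,V}\otimes\id_Y)(\id_X\otimes b_{V,Y}^{-1})\colon T(W)\,V\to{}^gV\,T(W).
\end{align*}
Both extend naturally to all objects of the Deligne products.

\begin{lem}
\label{lem_T}
The pair $(T,J)$ is a tensor functor commuting with the actions. With $J$ suppressed, we have, for $W\in\cD_g$ and $W'\in\cD_h$,
\begin{gather*}
c_{W,VV'}=(\id\otimes c_{W,V'})(c_{W,V}\otimes\id),\qquad c_{WW',V}=(c_{W,{}^hV}\otimes\id)(\id\otimes c_{W',V}),\\
{}^hc_{W,V}=c_{{}^hW,{}^hV},\qquad T(b_{W,W'})=c_{W,TW'}.
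\end{gather*}
\begin{proof}
Compatibility with the action follows from that of $b$. Every other identity, including the associativity of $J$, compares two braids with the same underlying permutation. Give the strands the heights $X_1>X_2>X_3>V,V'>Y_3>Y_2>Y_1$. At every crossing of either braid, the higher strand passes over the lower one. Hence the two braids are isotopic.
\end{proof}
\end{lem}

When $\cB$ is finite, we put $\FP W\coloneqq\FP T(W)$. On every finite tensor subcategory of $\cD$ this is the usual Frobenius--Perron dimension.

\subsection{Finite tensor categories and full centers}

In this subsection, $\cB$ is finite, and we list the facts that we use.

\begin{enumerate}
\item[(F1)] A surjective tensor functor $\cE\to\cE'$ between finite tensor categories preserves projective objects. Its right adjoint is exact and faithful and multiplies Frobenius--Perron dimensions by $\FP\cE/\FP\cE'$. A proper tensor subcategory has smaller Frobenius--Perron dimension. See \cite[Sections 6.1--6.3]{EGNO}.
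\item[(F2)] An algebra $A$ in $\cB$ is simple if and only if the module category $\cB_A$ of right modules is indecomposable and exact \cite[Theorem 7.1]{CSZ}. For a nonzero object $M$ of an indecomposable exact module category $\cM$, the functor $\iHom(M,-)$ is an equivalence $\cM\simeq\cB_{\iEnd(M)}$ \cite[Section 7.10]{EGNO}.
\item[(F3)] For such $\cM$, module functors out of $\cM$ are exact, and $\Fun_\cB(\cM,\cM)$ is a finite tensor category of dimension $\FP\cB$. The action of the Drinfeld center is a surjective tensor functor $\cZ(\cB)\to\Fun_\cB(\cM,\cM)$. The constraints of module functors lift it to a tensor equivalence $\cZ(\cB)\simeq\cZ(\Fun_\cB(\cM,\cM))$. See \cite[Sections 7.6, 7.12, 7.13 and 7.16]{EGNO}.
\item[(F4)] Let $\cB'$ be the M\"uger center, whose objects are called transparent. If $\cB$ is \emph{nondegenerate}, that is, $\cB'\simeq\mathrm{Vec}$, then $W\mapsto(TW,c_{W,-})$ is a braided equivalence $\cD_e\simeq\cZ(\cB)$ \cite[Theorem 1.1]{Sh19}.
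\end{enumerate}

The \emph{full center} $L_\cM\in\cZ(\cB)$ is the image of $\id_\cM$ under the right adjoint of the functor in (F3). A \emph{Lagrangian algebra} in $\cZ(\cB)$ is a simple commutative algebra of Frobenius--Perron dimension $\FP\cB$.

\begin{thm}[{\cite[Theorem 4.5 and Section 4]{SY}}]
\label{thm_SY}
Up to isomorphism, the Lagrangian algebras in $\cZ(\cB)$ are the full centers of indecomposable exact module categories. Every algebra isomorphism $L_\cM\to L_\cN$ is induced by a module equivalence $\cM\to\cN$, which is unique up to isomorphism. The algebra $L_\cM$ is Frobenius if and only if $\Fun_\cB(\cM,\cM)$ is unimodular.
\end{thm}

Moreover, every simple commutative algebra in $\cZ(\cB)$ embeds into some $L_\cM$ \cite[Theorem 5.13]{OU}, so its dimension is at most $\FP\cB$.

\section{Equivariant $\alpha$-induction algebras}
\label{sec_center}

\subsection{Central morphisms and the equivariant full center}

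In this subsection, $\cC$ is any $G$-braided tensor category and $A$ is any neutral equivariant algebra. We construct $\Theta_\alpha^G(A)$ as an ind-object of $\cD$ and identify it with the equivariant full center. The subsection applies verbatim to split fusion categories over an arbitrary field.

\begin{defi}
For $W\in\cD_g$, a morphism $f\colon TW\to A$ is \emph{central} if
\begin{equation}
\label{eq_central}
m(f\otimes\id_A)=m(z_g\otimes f)\,c_{W,A}.
\end{equation}
The space $\Cent(W,A)$ of central morphisms is a left exact functor of $W$, being the kernel of a natural map $\Hom(TW,A)\to\Hom(T(W)A,A)$. We denote the ind-object that represents it on $\cD_g$ by $\Theta^G_\alpha(A)_g$ and put $\Theta_\alpha^G(A)\coloneqq\bigoplus_g\Theta^G_\alpha(A)_g$.
\end{defi}

If $\cB$ is finite, each component is an object of $\cD_g$. By Lemma \ref{lem_T}, if $f$ and $f'$ are central, then so are $m(f\otimes f')$ and $z_h\,{}^hf$. The unit $\eta$ is central too. By the Yoneda lemma, these operations make $\Theta^G_\alpha(A)$ an equivariant algebra. Precomposing \eqref{eq_central} with $\id\otimes f'$ gives
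\[
m(f\otimes f')=m(z_g\,{}^gf'\otimes f)\,T(b_{W,W'}),
\]
so this algebra is $G$-commutative.

For $X\in\cC_g$, the induced bimodules $\alpha^\pm(X)$ of \cite[Section 3.2]{Oik} are the free left module $AX$ with the right actions obtained from $(z_g\otimes\id)b_{X,A}$ and $b_{A,X}^{-1}$ respectively. These definitions use only the algebra structure of $A$, and $\alpha^\pm(X_1)\otimes_A\alpha^\pm(X_2)=\alpha^\pm(X_1X_2)$. We write $\overline Y$ for the dual of $Y$ with evaluation $\ev\colon Y\overline Y\to\one$.

Put $\LR\coloneqq\Theta^G_\alpha(\one)$. Let $B\coloneqq(A\boxtimes\one)\LR$ be the equivariant algebra with product $(m\otimes m)(\id\otimes b^{-1}_{A\boxtimes\one,\LR}\otimes\id)$. The \emph{equivariant full center} $Z^G(A)$ is the left center of $B$. This is the subobject through which $u\colon W\to B$, with $W\in\cD_g$, factors exactly when
\begin{equation}
\label{eq_leftcenter}
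m_B(u\otimes\id_B)=m_B(z_g\otimes u)\,b_{W,B}.
\end{equation}
When $B$ is symmetric special Frobenius, it is the image of the left central idempotent \cite[Section 2]{FFRS}, which is the definition in \cite{Oik}.

\begin{thm}
\label{thm_center}
Let $A$ be a neutral equivariant algebra in a $G$-braided tensor category.
\begin{enumerate}
\item For $X,Y\in\cC_g$ there are natural isomorphisms
\[
\Hom_{A|A}(\alpha^+(X),\alpha^-(Y))\cong\Hom(X\boxtimes\overline Y,\Theta^G_\alpha(A)),\qquad\phi\mapsto[\phi],
\]
under which the product and the equivariant structure of $\Theta^G_\alpha(A)$ are given by
\begin{align*}
m([\phi_1]\otimes[\phi_2])&=[\phi_1\otimes_A\phi_2]\,(\id\boxtimes b^{-1}_{\overline Y_2,\overline Y_1}),\\
z_h\,{}^h[\phi]&=[(z_h\otimes\id)\,{}^h\phi\,(z_h^{-1}\otimes\id)].
\end{align*}
In the setting of \cite[Theorem 4.15]{Oik}, $\Theta^G_\alpha(A)$ is the equivariant algebra constructed there.
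\item $\Theta_\alpha^G(A)\cong Z^G(A)$ as equivariant algebras.
\end{enumerate}
\begin{proof}
(1) A left module morphism $\phi\colon AX\to AY$ corresponds to $\varphi\coloneqq\phi(\eta\otimes\id)\colon X\to AY$, and hence to $f\coloneqq(\id\otimes\ev)(\varphi\otimes\id)\colon X\overline Y\to A$. It is a right module morphism if and only if
\[
(m\otimes\id_Y)(z_g\otimes\varphi)b_{X,A}=(m\otimes\id_Y)(\id_A\otimes b_{A,Y}^{-1})(\varphi\otimes\id_A).
\]
Since $(\id_A\otimes\ev)(b_{A,Y}^{-1}\otimes\id)=(\ev\otimes\id_A)(\id\otimes b_{A,\overline Y})$, this is equivalent to
\[
m(z_g\otimes f)(b_{X,A}\otimes\id)=m(f\otimes\id_A)(\id_X\otimes b_{A,\overline Y}),
\]
which is \eqref{eq_central}. This defines $[\phi]$. By the same identity for $\ev$, the morphism $X_1X_2\overline Y_2\overline Y_1\to A$ attached to $\phi_1\otimes_A\phi_2$ is
\[
m(f_1\otimes f_2)(\id_{X_1}\otimes b_{X_2\overline Y_2,\overline Y_1})=m(f_1\otimes f_2)\,J^{-1}\,T(\id\boxtimes b_{\overline Y_2,\overline Y_1}).
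\]
The morphism attached to $(z_h\otimes\id)\,{}^h\phi\,(z_h^{-1}\otimes\id)$ is $z_h\,{}^hf$. This proves the two formulas.

Suppose that $\cC$ is a fusion category. Bases $\{\phi^L\}$ of the spaces $\Hom(\alpha^+(\lambda_1),\alpha^-(\lambda_2))$, with $\lambda_1,\lambda_2$ simple, give $\Theta^G_\alpha(A)=\bigoplus_L\lambda_1\boxtimes\overline{\lambda_2}$. Decompose $\lambda_1\mu_1$ and $\lambda_2\mu_2$ into simple objects, with inclusions $e_i,e_j$ and projections $\tilde e_i,\tilde e_j$, and expand
\[
\alpha^-(\tilde e_j)(\phi^L\otimes_A\phi^M)\alpha^+(e_i)=\sum_NC^N_{ij}\phi^N.
\]
The product formula becomes $m([\phi^L]\otimes[\phi^M])=\sum_{N,i,j}C^N_{ij}[\phi^N](\tilde e_i\boxtimes\overline{e_j})$. Here $\overline{e_j}$ is the transpose of $e_j$ precomposed with $b^{-1}_{\overline{\mu_2},\overline{\lambda_2}}$, which is its conjugate in the sense of \cite{Oik}. This is the product $\tilde m$ of \cite{Oik}, where $C^N_{ij}$ is written as a trace against the dual basis. Expanding the formula for $z_h$ in the same bases gives the equivariant structure defined there.

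(2) Every morphism $TW\to\one$ is central. Let $p_0\colon T\LR\to\one$ be the universal one, and put $p\coloneqq\id_A\otimes p_0\colon TB\to A$. Since $A\boxtimes\one$ is dualizable, $u\mapsto p\,T(u)$ is a bijection $\Hom(W,B)\to\Hom(TW,A)$, also for ind-objects $W$. We have $T(b_{A\boxtimes\one,W})=b_{A,TW}$, so the naturality of $b$ shows that $p$ is an equivariant algebra homomorphism. It is a split epimorphism, with a section given by the unit of $\LR$.

Put $f\coloneqq p\,T(u)$. Applying $p\,T(-)$ to \eqref{eq_leftcenter}, we obtain the equivalent equation
\[
m(f\otimes\id_A)(\id\otimes p)=m(z_g\,{}^gp\otimes f)\,c_{W,TB}=m(z_g\otimes f)\,c_{W,A}(\id\otimes p).
\]
As $p$ is an epimorphism, it holds if and only if $f$ is central. Thus $Z^G(A)$ represents $\Cent(-,A)$. The products and the equivariant structures agree because $p$ preserves them.
\end{proof}
\end{thm}

\subsection{Equivariant module categories}

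In this subsection, we extend the construction to module categories. \emph{From now on, $\cB$ is finite and module categories are indecomposable and exact.}

A \emph{$g$-functor} $F\colon\cM\to\cN$ is a linear functor with coherent natural isomorphisms $\xi^F_V\colon F(VM)\to{}^gV\,F(M)$ for $V\in\cB$. Equivalently, it is a module functor to $\cN$ with the action twisted by $g$. Let $\cF_g$ be the category of $g$-functors from $\cM$ to itself. They are exact and their adjoints are $g^{-1}$-functors, so $\cF\coloneqq\bigoplus_g\cF_g$ is a graded tensor category under composition. We write $\ast$ for horizontal composition.

\begin{defi}
An \emph{equivariant structure} on $\cM$ consists of objects $U_g\in\cF_g$ with $U_e=\id$ and associative unital isomorphisms $\mu_{g,h}\colon U_gU_h\to U_{gh}$. An \emph{equivalence} of equivariant module categories is a module equivalence $F$ with isomorphisms $FU_g\cong U'_gF$ of $g$-functors that are compatible with $\mu$ and $\mu'$.
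\end{defi}

By Lemma \ref{lem_T}, $\rho(W)(M)\coloneqq T(W)M$ and $\xi^{\rho(W)}_V\coloneqq c_{W,V}\otimes\id$ define a graded tensor functor $\rho\colon\cD\to\cF$. Since the components are finite, it has a right adjoint $R$, with counit $\pi_U\colon\rho R(U)\to U$. Let $R_2\colon R(U)R(U')\to R(UU')$ be the adjunct of $\pi_U\ast\pi_{U'}$, and put $L\coloneqq R(\id)$.

Let $F\colon\cM\to\cN$ be an $h$-functor that is an equivalence, and let $\kappa\colon FU\to U'F$ be an isomorphism, where $U$ and $U'$ are homogeneous. By Lemma \ref{lem_T} and naturality, $\xi^F_{TW}\colon F\rho(W)\to\rho({}^hW)F$ is an isomorphism of twisted module functors. Hence $f\mapsto\kappa(F\ast f)(\xi^F_{TW})^{-1}$ is a natural bijection
\[
\Hom(\rho(W),U)\to\Hom(\rho({}^hW)F,U'F)\cong\Hom(\rho({}^hW),U').
\]
It gives an isomorphism $\zeta=\zeta(F,\kappa)\colon{}^hR(U)\to R(U')$, characterized by
\begin{equation}
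\label{eq_zeta}
\bigl((\pi_{U'}\rho(\zeta))\ast F\bigr)\,\xi^F_{TR(U)}=\kappa\,(F\ast\pi_U).
\end{equation}
It does not change if $F$ is replaced by an isomorphic $h$-functor and $\kappa$ is transported. For $U=\id$, $U'=\id$ and $\kappa=\id_F$, we write $\zeta(F)$. When $\cB$ is nondegenerate and $h=e$, we have $L=L_\cM$, and $\zeta(F)$ is the induced isomorphism in Theorem \ref{thm_SY}.

\begin{lem}
\label{lem_zeta}
The following hold whenever both sides are defined, where $F'$ has degree $h'$.
\begin{enumerate}
\item[(a)] $\zeta(\id,\kappa)=R(\kappa)$ and $\zeta\bigl(F'F,(\kappa'\ast F)(F'\ast\kappa)\bigr)=\zeta(F',\kappa')\,{}^{h'}\zeta(F,\kappa)$.
\item[(b)] $\zeta\bigl(F,(U_1'\ast\kappa_2)(\kappa_1\ast U_2)\bigr)\,{}^hR_2=R_2\bigl(\zeta(F,\kappa_1)\otimes\zeta(F,\kappa_2)\bigr)$.
\item[(c)] If $\cM=\cN$, then $R_2(\zeta(F,\kappa)\otimes\id)\,b_{R(F),R(U)}=R(\kappa)R_2$.
\end{enumerate}
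\begin{proof}
The first equation in (a) is the naturality of $\pi$. The second one and (b) follow by applying \eqref{eq_zeta} twice, since $\xi^{F'F}$ is the composite of $F'\ast\xi^F$ and $\xi^{F'}\ast F$, and $\xi^F_{VV'}$ is the composite of $\xi^F_V$ and $\xi^F_{V'}$. For (c), note that $\rho(b_{R(F),R(U)})=\xi^{\rho R(F)}_{TR(U)}$ by Lemma \ref{lem_T}. Since $\pi_F$ is a morphism of $h$-functors, the adjunct of the left-hand side is
\[
\bigl((\pi_{U'}\rho(\zeta))\ast F\bigr)\,\xi^F_{TR(U)}\,(\pi_F\ast\rho R(U))=\kappa\,(\pi_F\ast\pi_U),
\]
which is the adjunct of the right-hand side.
\end{proof}
\end{lem}

For an equivariant module category, we put
\[
\Theta^G_\alpha(\cM)\coloneqq\bigoplus_gR(U_g),\qquad m\coloneqq R(\mu_{g,h})R_2,\qquad z_h\coloneqq\zeta(U_h,\mu_{hgh^{-1},h}^{-1}\mu_{h,g}).
\]
By Lemma \ref{lem_zeta} and the associativity of $\mu$, this is a $G$-commutative equivariant algebra, and equivalences induce isomorphisms.

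For a simple neutral equivariant algebra $A$, the category $\cB_A$ is equivariant. Here $U_g(M)$ is ${}^gM$ with $A$ acting through $z_g^{-1}$, and all constraints are identities.

\begin{prop}
\label{prop_compare}
$\Theta^G_\alpha(\cB_A)\cong\Theta^G_\alpha(A)$ as equivariant algebras.
\begin{proof}
For $W\in\cD_g$ and $f\in\Cent(W,A)$, let
\[
\hat f_M\colon T(W)M\xrightarrow{c_{W,M}}{}^gM\,T(W)\xrightarrow{\id\otimes f}U_g(M)A\longrightarrow U_g(M).
\]
This is $A$-linear by \eqref{eq_central}, and $\hat f\colon\rho(W)\to U_g$ is a morphism in $\cF_g$ by Lemma \ref{lem_T}. Conversely, let $t\colon\rho(W)\to U_g$ be a morphism and put $f\coloneqq z_gt_A(\id\otimes\eta)$. The $A$-linearity of $t_A$ gives $z_gt_A=m(f\otimes\id)$. Naturality for $m\colon AA\to A$, together with $t_{AA}=(\id\otimes t_A)(c_{W,A}\otimes\id)$, gives $z_gt_A=m(z_g\otimes f)c_{W,A}$. So $f$ is central and $t_A=\hat f_A$. Then $t$ and $\hat f$ agree on free modules, and hence on all modules.

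Thus $f\mapsto\hat f$ is a bijection. It sends $m(f\otimes f')$ to $\hat f\ast\hat f'$, as we see by evaluating at $A$. The component of $\widehat{z_h{}^hf}$ at $U_hM$ is ${}^h(\hat f_M)$, so the equivariant structures agree by \eqref{eq_zeta}.
\end{proof}
\end{prop}

Let $\cK\subset\cF$ be the graded tensor subcategory of subquotients of the objects $\rho(W)$. The first part of the next lemma is a graded form of \cite[Proposition 6.1]{BN}.

\begin{lem}
\label{lem_monadic}
\begin{enumerate}
\item $R$ is an equivalence from $\cK$ to the category $\cD_L$ of right $L$-modules, and $R_2$ induces $R(U)\otimes_LR(U')\cong R(UU')$ for $U,U'\in\cK$.
\item Let $U\in\cF_g$ be invertible. If $U\notin\cK$, then $R(U)=0$. If $U\in\cK$, then $R(U)$ is a simple $L$-module and $\FP R(U)=(\FP\cB)^2/\FP\cK_e$.
\item If $\cB$ is nondegenerate, then $\cK_s=\cF_s$ for all $s\in S$.
\end{enumerate}
\begin{proof}
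By rigidity, $R(\rho(W)U)\cong WR(U)$. For $s\in S$, choose a nonzero $W\in\cD_{s^{-1}}$.

(1) By (F1), $R$ is exact and faithful on $\cK_e$. Tensoring with $W$ shows the same on $\cK_s$. By Beck's theorem, $\cK$ is the category of modules over the monad $R\rho\cong(-)L$. The morphism $R(U)\otimes_LR(U')\to R(UU')$ is invertible for $U$ in the image of $\rho$. Both sides are right exact in $U$ and every module has a free presentation, so it is always invertible.

(2) An invertible object is simple. If $R(U)\neq0$, then $\pi_U$ is an epimorphism, so $U\in\cK$. Now let $U\in\cK_s$. By the Frobenius--Perron theorem \cite[Section 3.4]{EGNO}, there is a positive additive function $d$ on $\cM$ with $d(VM)=\FP(V)d(M)$, unique up to a scalar. The function $d\circ U$ has the same property and the same sum over simple objects, so $d\circ U=d$. Hence $\rho(W)U\in\cF_e$ multiplies $d$ by $\FP W$. The dimension of an object of $\cF_e$ is its spectral radius on $K_0(\cM)$, so $\FP(\rho(W)U)=\FP W$. Now apply (F1) to $\cD_e\to\cK_e$ and the object $\rho(W)U$, and divide by $\FP W$.

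(3) We have $\cK_e=\cF_e$ by (F3) and (F4). Any $U\in\cF_s$ is a quotient of $\rho(W^*)\rho(W)U$, and $\rho(W)U\in\cF_e$.
\end{proof}
\end{lem}

\section{Dimensions and Frobenius forms}
\label{sec_dimension}

In this section, $A$ is a simple neutral equivariant algebra, $\cM=\cB_A$ and $\Theta=\Theta^G_\alpha(A)$, so that $\Theta_e=L$.

\subsection{The dimension formula}

In this subsection, we compute the twisted sectors, allowing $\cB$ to be degenerate. Let $\iota\colon\Gamma\to A$ be the largest transparent subobject with $m(\iota\otimes\id)=m(\id\otimes\iota)b_{\Gamma,A}$. The isomorphisms $z_g$ restrict to $\Gamma$. Put
\[
N\coloneqq\{g\in S\mid b_{\Gamma,X}(z_g\otimes\id_X)b_{X,\Gamma}=\id_{X\Gamma}\text{ for all }X\in\cC_g\}.
\]

\begin{thm}
\label{thm_dimension}
The set $N$ is a normal subgroup of $G$. We have $\Theta_g=0$ for $g\notin N$, and $\FP\Theta_g=\FP\cB\cdot\FP\Gamma$ for $g\in N$. If $\cB$ is nondegenerate, then $\Gamma=\one$ and $N=S$.
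\begin{proof}
We also write $\rho$ for the action of $\cZ(\cB)$ on $\cM$. Say that $F\in\cF_e$ \emph{commutes} with $f\colon\rho(Z)\to\id$ if $F\ast f=(f\ast F)\xi^F_Z$. For fixed $f$, such $F$ form a tensor subcategory.

Let $\cE\subset\cF_e$ be a tensor subcategory. The morphisms $f$ that commute with all of $\cE$ are the morphisms to the unit in the relative center $\cZ_\cE(\cF_e)$. This category is the dual of $\cE\boxtimes\cF_e^{\mathrm{op}}$ with respect to $\cF_e$. Hence it has dimension $\FP\cE\cdot\FP\cB$, and the forgetful functor $\cZ(\cF_e)\to\cZ_\cE(\cF_e)$ is surjective, being dual to an embedding \cite[Sections 7.16 and 7.17]{EGNO}. By (F1) and (F3), these $f$ are represented by a subobject $L(\cE)\subset L_\cM$ with
\begin{equation}
\label{eq_galois}
\FP L(\cE)=\FP\cB/\FP\cE.
\end{equation}

We compute $L(\cK_e)$. Let $\sigma$ be the braiding of $\cZ(\cB)$, and let $u\colon Z\to L_\cM$ be the adjunct of $f$. Since $f$ is a module transformation, $\rho(Z')$ commutes with $f$ if and only if
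\[
(\rho(Z')\ast f)\,\rho(\sigma_{Z,Z'}\sigma_{Z',Z}-\id)=0.
\]
By adjunction and rigidity, this means $(\id\otimes u)(\sigma_{Z,Z'}\sigma_{Z',Z}-\id)=0$, that is, the image of $u$ centralizes $Z'$. The category $\cK_e$ is generated by the actions of the objects $(V,b_{V,-})$ and $(V,b_{-,V}^{-1})$. An object $Z$ centralizes all of these exactly when its half-braiding equals both $b_{-,Z}^{-1}$ and $b_{Z,-}$, that is, when it lies in $\cB'\subset\cZ(\cB)$. So $L(\cK_e)$ is the largest subobject of $L_\cM$ in $\cB'$. By Proposition \ref{prop_compare}, it represents $V\mapsto\Cent(V\boxtimes\one,A)$ on $\cB'$, as does $\Gamma$. Therefore $L(\cK_e)\cong\Gamma$. By \eqref{eq_galois} and Lemma \ref{lem_monadic}(2), $\Theta_g$ has the stated dimension if $U_g\in\cK$, and vanishes otherwise.

It remains to show that $U_g\in\cK$ if and only if $g\in N$. Let $\hat\iota_M\colon\Gamma M\to M$ be as in Proposition \ref{prop_compare}, and let $\cK^+_g$ consist of the $F\in\cF_g$ with
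\begin{equation}
\label{eq_Kplus}
F(\hat\iota_M)=\hat\iota_{FM}(z_g\otimes\id)\,\xi^F_\Gamma\qquad\text{for all }M.
\end{equation}
Then $\cK^+_g\cK^+_h\subset\cK^+_{gh}$ because $z_{gh}=z_g{}^gz_h$, and $U_g\in\cK^+_g$ by definition. The tensor subcategory $\cK^+_e$ consists of the functors that commute with $\hat\iota$. It contains $\cK_e$, and $L(\cK^+_e)$ contains $\Gamma$. So $\cK^+_e=\cK_e$ by \eqref{eq_galois} and (F1). Consequently, for any nonzero $W\in\cD_g$,
\[
U_g\in\cK\iff\rho(W)U_{g^{-1}}\in\cK_e\iff\rho(W)\in\cK^+_g.
\]
Take $W=X\boxtimes Y$. Since $\hat\iota_{XYM}=(\id\otimes\hat\iota_M)(b_{\Gamma,XY}\otimes\id)$, equation \eqref{eq_Kplus} for $\rho(W)$ reads
\[
(\id_{XY}\otimes\hat\iota_M)\bigl((b_{\Gamma,XY}(z_g\otimes\id)c_{W,\Gamma}-\id)\otimes\id_M\bigr)=0.
\]
As $\hat\iota_A(\id\otimes\eta)=\iota$ is a monomorphism, this holds for all $M$ if and only if $b_{\Gamma,XY}(z_g\otimes\id)c_{W,\Gamma}=\id$. The left-hand side is conjugate, by $\id_X\otimes b_{\Gamma,Y}$, to $\bigl(b_{\Gamma,X}(z_g\otimes\id)b_{X,\Gamma}\bigr)\otimes\id_Y$. Thus $N=\{g\mid U_g\in\cK\}$. This is a subgroup, and it is normal because $\Theta$ is equivariant.

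If $\cB$ is nondegenerate, then $\Gamma$ is a multiple of $\one$, and $\Cent(\one,A)=\End(\id_\cM)=k$. So $\Gamma=\one$, and $N=S$ follows.
\end{proof}
\end{thm}

\begin{eg}
Let $K$ be a finite group and let $\cC=\Rep(K)\boxtimes\mathrm{Vec}_G$ over $\mathbb C$, with $G$ acting on the second factor by conjugation. Let $A$ be the algebra of functions on $K$, made equivariant by right translation along a homomorphism $\varphi\colon G\to K$. Then $\Gamma=A$ and $N=\ker\varphi$. So twisted sectors can vanish even for a faithful grading.
\end{eg}

\subsection{Frobenius forms}

In this subsection, we extend the Frobenius property in \cite[Theorem 4.15]{Oik}. A morphism $\varepsilon\colon\Theta_e\to\one$ is \emph{invariant} if $\varepsilon z_g={}^g\varepsilon$ for all $g\in G$. It is an \emph{equivariant Frobenius form} if, in addition, all the pairings $\varepsilon m\colon\Theta_g\Theta_{g^{-1}}\to\one$ are nondegenerate. When $N$ is finite, this says that $\Theta$ is an equivariant Frobenius algebra with counit $\varepsilon$.

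\begin{thm}
\label{thm_frobenius}
Every nonzero invariant morphism $\Theta_e\to\one$ is an equivariant Frobenius form. One exists in each of the following cases.
\begin{enumerate}
\item $\cB$ is semisimple.
\item $\cB$ is nondegenerate and ribbon, the action preserves its twist $\theta$, and $A$ is a symmetric equivariant Frobenius algebra, not necessarily special.
\end{enumerate}
\begin{proof}
Let $\varepsilon\neq0$ and $g\in N$. The product $\Theta_g\Theta_{g^{-1}}\to L$ is an epimorphism by Lemma \ref{lem_monadic}, so the pairing is nonzero. Its two radicals are one-sided $L$-submodules, and left and right submodules coincide by $G$-commutativity. Since $\Theta_g$ and $\Theta_{g^{-1}}$ are simple modules, both radicals vanish.

(1) We have $\Hom(\one,L)=k$. So there is a unique $\varepsilon$ with $\varepsilon\eta=\id$, and it is invariant by uniqueness.

(2) We first treat $L_0\coloneqq(\LR)_e$. Since $\cB$ is unimodular \cite[Section 8.10]{EGNO}, Theorem \ref{thm_SY} gives a Frobenius form $\varepsilon_0$ on $L_0$. The morphisms $[\id_X]$ exhibit $L_0$ as the coend $\int^XX\boxtimes\overline X$ \cite[Section 4]{Sh17}. Hence $TL_0$ is the coend Hopf algebra $H$ of $\cB$, and $T(z_g)$ is the canonical Hopf algebra isomorphism ${}^gH\to H$. The natural endomorphism of $\id_\cB$ attached to $T(\varepsilon_0)\colon H\to\one$ factors through multiples of $\one$, because $\varepsilon_0[\id_X]\in\Hom(X,\one)\otimes\Hom(\overline X,\one)$. So $T(\varepsilon_0)$ is a nonzero cointegral.

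The integrals and the cointegrals of $H$ form one-dimensional spaces that pair nontrivially. A nonzero integral also pairs nontrivially with the morphism $H\to\one$ attached to $\theta$. See \cite[Section 2]{DGGPR} for these facts. The latter morphism is invariant, so the integral is invariant, and therefore so is $\varepsilon_0$. For Hopf algebras, this invariance is \cite[Lemma 6.27]{Sti}.

The algebra $L_0$ is commutative, and its twist is trivial by the dinaturality of $[\id_X]$. So it is symmetric. Then $B_e=(A\boxtimes\one)L_0$ is a symmetric Frobenius algebra \cite[Proposition 3.22]{FRS}, and its form $\varepsilon_B\coloneqq\varepsilon_A\otimes\varepsilon_0$ is invariant. Let $\gamma_A\colon\one\to AA$ be the copairing of $A$, and let $\gamma$ be its image in $B_eB_e$. Write $m^{(n)}$ for the product of $n$ factors, $b_i$ for the braiding of the factors $i,i+1$, and $\theta_i$ for the twist of the factor $i$. Consider the equivariant morphism
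\[
P\coloneqq m^{(3)}b_1(\id\otimes\gamma)\colon B_e\to B_e.
\]

We claim that the image of $P$ is $L\subset B_e$. On $\Hom(W,B_e)=\Hom(TW,A)$, it acts by
\[
P(f)=m^{(3)}(\id\otimes f\otimes\id)(c_{W,A}\otimes\id)(\id\otimes\gamma_A).
\]
This is central because $(\id\otimes m)(\gamma_A\otimes\id)=(m\otimes\id)(\id\otimes\gamma_A)$. Conversely, let $W\in\cD_e$ be projective and let $f$ be central. Then $\rho(W)$ is projective in $\cF_e$ by (F1), so $\hat f$ lifts along the epimorphism of module functors $MA\to M$. As in Proposition \ref{prop_compare}, evaluation at $A$ gives $\varphi\colon TW\to AA$ with $m\varphi=f$ and
\[
(\id\otimes m)(\varphi\otimes\id)=(m\otimes\id)(\id\otimes\varphi)\,c_{W,A}.
\]
Tensor this equation with $\id_A$, precompose with $\id\otimes\gamma_A$, and postcompose with $m(\id\otimes\varepsilon_A\otimes\id)$. We get $f=P((\id\otimes\varepsilon_A)\varphi)$, which proves the claim.

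Put $\beta\coloneqq\varepsilon_Bm$ and $\tau\coloneqq\varepsilon_Bm^{(4)}$. The symmetry of $B_e$ gives $\tau=\tau b_3^{-1}b_2^{-1}b_1^{-1}\theta_1^{-1}$, and that of $A$ gives $b_1^{-1}\theta_1^{-1}\gamma=\gamma$. Hence
\begin{align*}
\beta(P\otimes\id)&=\tau b_1(\id\otimes\gamma\otimes\id)=\tau b_3^{-1}b_2^{-1}\theta_2^{-1}(\id\otimes\gamma\otimes\id)\\
&=\tau b_3^{-1}(\id\otimes\gamma\otimes\id)=\tau b_2(\id\otimes\id\otimes\gamma)=\beta(\id\otimes P).
\end{align*}
So $\ker P$ is orthogonal to $L$, which contains the unit. Thus $\varepsilon_B$ vanishes on $\ker P$, and $\varepsilon_B=\varepsilon P$ for a unique $\varepsilon\colon L\to\one$. This $\varepsilon$ is nonzero and invariant.
\end{proof}
\end{thm}

\begin{rem}
Some assumption is necessary. Let $\cE$ be a nonunimodular finite tensor category, $\cB=\cZ(\cE)$ and $\cM=\cE$. Then $\cF_e\simeq\cE\boxtimes\cE^{\mathrm{op}}$ is not unimodular, so $\Theta_e$ is not Frobenius by Theorem \ref{thm_SY}.
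\end{rem}

\section{Classification of $G$-Lagrangian algebras}
\label{sec_classification}

In this section, $\cB$ is finite and nondegenerate.

\subsection{The equivariant Kong--Runkel theorem}

In this subsection, we determine the image and the fibers of $\cM\mapsto\Theta^G_\alpha(\cM)$.

\begin{defi}
A \emph{$G$-Lagrangian algebra} is a simple $G$-commutative equivariant algebra $\Lambda=\bigoplus_{s\in S}\Lambda_s$ with $\Lambda_s\in\cD_s$ and $\FP\Lambda_s=\FP\cB$ for every $s\in S$.
\end{defi}

\begin{lem}
\label{lem_strong}
Let $\Lambda=\bigoplus_g\Lambda_g$, with $\Lambda_g\in\cD_g$, be a simple $G$-commutative equivariant algebra. Then $\Lambda_e$ is simple, the support $H$ of $\Lambda$ is a subgroup, and the product induces $\Lambda_g\otimes_{\Lambda_e}\Lambda_h\cong\Lambda_{gh}$ for $g,h\in H$. If $S$ is finite, then $\Lambda$ is $G$-Lagrangian if and only if $\FP\Lambda=\FP\cC$.
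\begin{proof}
Let $I\subset\Lambda_g$ be a nonzero subobject. By $G$-commutativity, $I\Lambda$ and $\Lambda I$ have the same image in $\Lambda$. This image is an ideal, hence all of $\Lambda$. It follows that $\Lambda_e$ is simple, that $m_{g,h}\colon\Lambda_g\otimes_{\Lambda_e}\Lambda_h\to\Lambda_{gh}$ is an epimorphism for $g\in H$ and $h\in G$, and that $H$ is a subgroup.

We now work with $\Lambda_e$-bimodules. For $v\coloneqq m_{h,h^{-1}}$ with $h\in H$, associativity gives $v\otimes\id=\id\otimes v$. If $j$ is the kernel of $v$, then $j(\id\otimes v)=vj\otimes\id=0$. Since $\id\otimes v$ is an epimorphism, $j=0$. So each $\Lambda_h$ is invertible. The identity $m_{gh,h^{-1}}(m_{g,h}\otimes\id)=\id\otimes v$ now shows that $m_{g,h}$ is an isomorphism.

Let $S$ be finite. Tensoring with $\Lambda_h$ is an autoequivalence of the indecomposable exact $\cD$-module category $\cD_{\Lambda_e}$. It preserves dimensions, as in the proof of Lemma \ref{lem_monadic}(2). Thus
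\[
\FP\Lambda=|H|\FP\Lambda_e\le|S|\FP\cB=\FP\cC,
\]
with equality exactly when $\Lambda$ is $G$-Lagrangian.
\end{proof}
\end{lem}

A \emph{realization} of $\Lambda$ is an equivariant module category $\cN$ with an isomorphism $\Theta_\alpha^G(\cN)\to\Lambda$ of equivariant algebras. Two realizations are equivalent if some equivalence of equivariant module categories intertwines the two isomorphisms.

\begin{thm}
\label{thm_classification}
Let $G$ be any group, and let $\cC$ be a $G$-braided tensor category with support $S$ whose neutral part is finite and nondegenerate.
\begin{enumerate}
\item $\Theta^G_\alpha(\cM)$ is $G$-Lagrangian for every equivariant module category $\cM$.
\item Every $G$-Lagrangian algebra $\Lambda$ has a class $\omega(\Lambda)\in H^3(G/S,k^\times)$ that vanishes if and only if $\Lambda$ has a realization. In that case, the equivalence classes of realizations form a torsor over $H^2(G/S,k^\times)$.
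\item If the grading is faithful, then $\cM\mapsto\Theta^G_\alpha(\cM)$ is a bijection from equivalence classes of equivariant module categories onto isomorphism classes of $G$-Lagrangian algebras.
\end{enumerate}
\begin{proof}
(1) By Lemma \ref{lem_monadic}, each $R(U_s)$ with $s\in S$ is a simple $L$-module of dimension $\FP\cB$. A nonzero ideal therefore contains some $R(U_s)$. It then contains the image $L$ of $R(U_s)R(U_{s^{-1}})$, and hence the unit.

Part (3) follows from (1) and (2). We prove (2) in four steps.

\emph{Step 1: the product.} By Lemma \ref{lem_strong}, $\Lambda_e$ is Lagrangian. By Theorem \ref{thm_SY}, we may assume that $\Lambda_e=L=R(\id_\cM)$ for a module category $\cM$. By Lemma \ref{lem_monadic}, we may assume that $\Lambda_s=R(U_s)$ as right $L$-modules, with $U_s\in\cF_s$ and $U_e=\id$. On both sides, the left action is the right action precomposed with $b_{L,\Lambda_s}$. For $\Lambda_s$ this is $G$-commutativity, and for $R(U_s)$ it is Lemma \ref{lem_zeta}(c) with $F=\id$. So the bimodule structures agree.

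By Lemmata \ref{lem_monadic} and \ref{lem_strong}, the product of $\Lambda$ is $R(\mu_{s,t})R_2$ for unique isomorphisms $\mu_{s,t}\colon U_sU_t\to U_{st}$. They are associative and unital, since $R$ is faithful and $R_2$ is an epimorphism. Thus $E\coloneqq\bigoplus_{s\in S}U_s$ is an algebra in the ind-completion of $\cF$, with invertible components.

\emph{Step 2: the equivariant structure.} Call an invertible $F\in\cF_g$ \emph{admissible} if $\zeta(F)=z_g$ on ${}^gL$. A $g$-functor is a module functor composed with the tautological $g$-functor from $\cM$ to its twist by $g$. So Theorem \ref{thm_SY} and Lemma \ref{lem_zeta}(a) show that, for each $g\in G$, an admissible $F$ of degree $g$ exists and is unique up to isomorphism.

Let $F$ be admissible of degree $g$, and choose an isomorphism $\kappa_0\colon FU_s\to U'F$, for instance with $U'=FU_sF^{-1}$. By Lemma \ref{lem_zeta}(b), $z_g\,\zeta(F,\kappa_0)^{-1}\colon R(U')\to R(U_{gsg^{-1}})$ is $L$-linear. So it is the image under $R$ of a unique isomorphism. By Lemma \ref{lem_zeta}(a), there is therefore a unique isomorphism
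\[
\kappa^F_s\colon FU_s\to U_{gsg^{-1}}F\qquad\text{with}\qquad\zeta(F,\kappa^F_s)=z_g\ \text{ on }{}^g\Lambda_s.
\]
Let $\kappa^F\colon FE\to EF$ be the direct sum of these. It is natural for isomorphisms in $F$ and has the following properties.
\begin{enumerate}
\item[(i)] $\kappa^F(F\ast\mu)=(\mu\ast F)(E\ast\kappa^F)(\kappa^F\ast E)$ and $\kappa^F_e=\id$.
\item[(ii)] If $F$ and $F'$ are admissible, so is $F'F$, and $\kappa^{F'F}=(\kappa^{F'}\ast F)(F'\ast\kappa^F)$.
\item[(iii)] For $t\in S$, the functor $U_t$ is admissible and $\kappa^{U_t}_s=\mu^{-1}_{tst^{-1},t}\mu_{t,s}$.
\end{enumerate}
Indeed, $\kappa\mapsto\zeta(F,\kappa)$ is injective. By Lemma \ref{lem_zeta}(a) and (b), it turns (i) into the fact that $z_g$ is an algebra homomorphism, and (ii) into $z_{g'g}=z_{g'}{}^{g'}z_g$. For (iii), put $z'\coloneqq\zeta(U_t,\mu^{-1}_{tst^{-1},t}\mu_{t,s})$. Lemma \ref{lem_zeta}(c) and the $G$-commutativity of $\Lambda$ give $m((z'-z_t)\otimes\id_{\Lambda_t})=0$. Multiply on the right by $\Lambda_{t^{-1}}$. Since $\Lambda_t\Lambda_{t^{-1}}\to L$ is an epimorphism, we obtain $z'=z_t$.

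\emph{Step 3: the obstruction.} By (i), the free left module $EF$ is an $E$-bimodule, with right action $(\mu\ast F)(E\ast\kappa^F)$. Its endomorphisms are scalars, because $\Hom(F,EF)=\End(F)=k$. By (ii), $EF\otimes_EEF'\cong EFF'$ as bimodules. By (iii), $\mu\colon EU_t\to E$ is a bimodule isomorphism. Hence the isomorphism class of $EF$ depends only on the coset $q\in G/S$ of the degree of $F$. Choose representatives $E_q$, with $E$ representing the trivial coset, and unital bimodule isomorphisms
\[
\nu_{p,q}\colon E_p\otimes_EE_q\to E_{pq}.
\]
The two resulting isomorphisms $E_p\otimes_EE_q\otimes_EE_r\to E_{pqr}$ differ by a scalar. By the pentagon axiom, these scalars form a $3$-cocycle, and we let $\omega(\Lambda)$ be its class. Another choice of $\nu$ changes the cocycle by a coboundary. Another choice in Step 1 gives equivalent data, by Theorem \ref{thm_SY} and Lemma \ref{lem_monadic}. An associative family $\nu$ exists exactly when $\omega(\Lambda)$ vanishes. The associative families, modulo automorphisms of the $E_q$, then form a torsor over $H^2(G/S,k^\times)$.

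\emph{Step 4: realizations.} By an \emph{extension} we mean an equivariant structure $(U_g,\mu_{g,h})_{g,h\in G}$ on $\cM$ that extends the data of Step 1, such that every $U_g$ is admissible and $\kappa^{U_g}_s=\mu_{gsg^{-1},g}^{-1}\mu_{g,s}$. The last two conditions say exactly that the identity $\Theta^G_\alpha(\cM)\to\Lambda$ is equivariant. So an extension gives a realization.

Conversely, let $\phi\colon\Theta^G_\alpha(\cN)\to\Lambda$ be a realization. By Theorem \ref{thm_SY}, $\phi_e=\zeta(F)$ for a module equivalence $F\colon\cN\to\cM$. Transporting the equivariant structure along $F$, we may assume that $\cN=\cM$ and $\phi_e=\id$. Each $\phi_s$ is then $L$-linear, so it comes from a unique isomorphism onto $U_s$, and these isomorphisms respect the products. Hence the realization is equivalent to one given by an extension. An equivalence between two realizations of this form has $\zeta(F)=\id$, so $F\cong\id$ by Theorem \ref{thm_SY}. Since $R$ is faithful on $\cK$, it amounts to an isomorphism of extensions that is the identity on $E$.

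Finally, we compare extensions with associative families. Given an extension, $\bigoplus_{g\in q}U_g$ is an $E$-bimodule. The condition on $\kappa^{U_g}$ says that the product is a bimodule isomorphism from $EU_g$ onto it. So it is isomorphic to $E_q$, and $\mu$ induces an associative family $\nu$. Conversely, an associative family makes $\bigoplus_qE_q$ an algebra containing $E$. Its component $U_g$ of degree $g$ has the form $U_sF$ with $F$ admissible. By (ii) and (iii), $U_g$ is admissible and the product $EU_g\to E_{gS}$ is a bimodule isomorphism. This gives the condition on $\kappa^{U_g}$. The product $U_gU_h\to U_{gh}$ is a homogeneous component of $\nu$, so it is invertible, and we obtain an extension. These constructions are mutually inverse, and isomorphisms that are the identity on $E$ correspond to automorphisms of the bimodules $E_q$. With Step 3, this proves (2).
\end{proof}
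\end{thm}

\begin{eg}
For finite $G$, every class occurs as an obstruction. Let $\cC=\cB=\cZ(\mathrm{Vec}_G^\omega)$, with trivial grading and action, and let $\cM=\mathrm{Vec}_G^\omega$. Left multiplication by $g$ is a module functor $F_g$, and $z_g\coloneqq\zeta(F_g)$ makes $L_\cM$ a $G$-Lagrangian algebra. Here $E=\id$ and $E_g=F_g$, so its class is $\omega$, up to the sign convention for associators.
\end{eg}

\begin{rem}
Nondegeneracy cannot be omitted, even for trivial $G$. In the category of complex super vector spaces, the Clifford algebra on one generator has trivial supercenter. So it has the same $\alpha$-induction algebra as $\one$, although the two are not Morita equivalent.
\end{rem}

\subsection{Equivariant Morita classes}

In this subsection, we return to algebras. Two neutral equivariant algebras are \emph{equivariantly Morita equivalent} if they are Morita equivalent in the equivariantization $\cB^G$.

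Let $M$ be a simple object of an equivariant module category. The stabilizer $G_M$ of its isomorphism class has finite index. Isomorphisms $U_gM\cong M$ for $g\in G_M$ are compatible with $\mu$ up to a $2$-cocycle, whose class we denote by $\psi_M\in H^2(G_M,k^\times)$.

\begin{prop}
\label{prop_algebras}
The assignment $A\mapsto\cB_A$ embeds the equivariant Morita classes of simple neutral equivariant algebras into the equivalence classes of equivariant module categories. Its image consists of those $\cM$ for which some $\psi_M$ is the class of a nonzero finite-dimensional projective representation.
\begin{proof}
Module functors $\cB_A\to\cB_{A'}$ are given by bimodules \cite[Section 7.11]{EGNO}. Conjugation by $U_g$ sends a bimodule $X$ to ${}^gX$, with the actions twisted by $z_g^{-1}$. So equivariant equivalences correspond to invertible equivariant bimodules, which proves the first statement.

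The category $\cB_A$ has the nonzero equivariant object $A$. Conversely, let $M'$ be a nonzero equivariant object of $\cM$. The canonical isomorphisms ${}^g\iHom(M',-)\cong\iHom(U_gM',U_g-)$ respect composition. They make $A=\iEnd(M')$ an equivariant algebra and the equivalence in (F2) equivariant. So $\cM$ is in the image if and only if it has a nonzero equivariant object.

If $M$ is a simple subobject of such an $M'$, then $\Hom(M,M')$ and its dual are projective representations of $G_M$, one of which has class $\psi_M$. Conversely, given a representation of class $\psi_M$, tensoring $M$ with it or with its dual gives a $G_M$-equivariant object. Inducing to $G$ gives a nonzero equivariant object.
\end{proof}
\end{prop}

\begin{cor}
\label{cor_finite}
If the grading is faithful, then $\Theta^G_\alpha(A)$ is a complete equivariant Morita invariant of a simple neutral equivariant algebra $A$. If $G$ is moreover finite, then the algebras $\Theta_\alpha^G(A)$ are, up to isomorphism, exactly the simple $G$-commutative equivariant algebras in $D(\cC)$ of Frobenius--Perron dimension $\FP\cC$.
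\begin{proof}
Combine Theorem \ref{thm_classification} with Propositions \ref{prop_compare} and \ref{prop_algebras} and Lemma \ref{lem_strong}. For a finite group, every class is realized by its twisted regular representation.
\end{proof}
\end{cor}

\begin{eg}
For infinite groups, algebras do not suffice. If $\cC=\mathrm{Vec}_G$, then $D(\cC)=\mathrm{Vec}_G$, and the $G$-Lagrangian algebras are the twisted group algebras. For $G=\mathbb Z^2$ these are the quantum tori, with relation $xy=qyx$. Taking determinants, we see that there is no nonzero finite-dimensional representation unless $q$ is a root of unity. For any other $q$, the quantum torus is not of the form $\Theta_\alpha^G(A)$.
\end{eg}

\subsection{Fusion categories and orbifold nets}

In this subsection, we specialize to the setting of \cite{Oik}. Let $k=\mathbb C$, let $G$ be finite, and let $\cC$ be a faithfully graded spherical $G$-braided fusion category, with a pivotal action and with $\cB$ modular. Then $\cC^G$ is modular \cite{Kir}. Let $\Ind$ denote induction from the diagonal subgroup $\Delta(G)\subset G\times G$. It sends equivariant algebras in $D(\cC)$ to algebras in $\cC^G\boxtimes(\cC^G)^\rev$ \cite[Section 4.2]{Oik}. The next proposition identifies the algebra whose existence is noted in \cite[Remark 4.24]{Oik}.

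\begin{prop}
\label{prop_induction}
$\Ind\Theta^G_\alpha(A)$ is the ordinary full center of the algebra $(A,z)$ in $\cC^G$.
\begin{proof}
Let $X,Y\in\cC^G$. By Frobenius reciprocity, morphisms $X\boxtimes Y\to\Ind\Theta^G_\alpha(A)$ correspond to equivariant morphisms $XY\to A$ whose components $X_gY_{g^{-1}}\to A$ are central. The braiding of $\cC^G$ is $(z_g\otimes\id)b$ on $X_gA$ and $b$ on $AY$. So these are the central morphisms for $(A,z)$ in the braided category $\cC^G$. The constraint $J$ for $\cC^G$ is the one for $\cC$ followed by the structure morphism ${}^{g_2^{-1}}Y_1\to Y_1$. The latter is the tensor structure of the equivalence $(\cC^\rev)^G\simeq(\cC^G)^\rev$ of \cite[Lemma 4.22]{Oik}, so the products agree. Now apply Theorem \ref{thm_center} for the trivial group.
\end{proof}
\end{prop}

\begin{prop}
\label{prop_special}
$\Theta^G_\alpha$ is a bijection from equivariant Morita classes of neutral symmetric special simple equivariant Frobenius algebras onto isomorphism classes of $G$-Lagrangian algebras of nonzero categorical dimension. This dimension is always $\dim\cC$.
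\begin{proof}
For such $A$, the full center of $(A,z)$ has dimension $\dim\cC^G=|G|\dim\cC$ \cite[Section 3]{KR09}. So $\dim\Theta^G_\alpha(A)=\dim\cC\neq0$ by Proposition \ref{prop_induction}. Injectivity is Corollary \ref{cor_finite}.

Let $\Lambda=\Theta^G_\alpha(\cM)$ have nonzero dimension. For $U\in\cF_e$, we have $TR(U)\cong\bigoplus_M\iHom(M,UM)$, where $M$ runs over the simple objects \cite{FS}. Apply this to $\rho(W)U_g$ with $W\in\cD_{g^{-1}}$ simple, and divide by $\dim W$. We obtain
\[
\dim\Lambda=\sum_M\sum_g\dim\iHom(M,U_gM).
\]
Choose $M$ for which the inner sum is nonzero, and put $A\coloneqq\iEnd(\bigoplus_gU_gM)$. Then $A$ is simple and equivariant, $\Theta^G_\alpha(A)\cong\Lambda$, and $\dim A$ is $|G|$ times that sum. The partial trace of the product is an invariant morphism $\varepsilon\colon A\to\one$ with $\varepsilon\eta=\dim A\neq0$. The form $\varepsilon m$ is symmetric, and if it is nondegenerate, then it defines a special Frobenius structure \cite[Section 3]{FRS}. Its radical is a proper two-sided ideal, and hence zero.
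\end{proof}
\end{prop}

Now let $\cA$ be a completely rational irreducible local M\"obius covariant net, and let $G$ be a finite group of its automorphisms. The category $\cC=G\text{-}\!\Rep\cA$ is of the above kind, and $\cC^G\simeq\Rep\cA^G$ \cite{KLM,Mu}. Recall that an algebra $\Lambda$ is \emph{connected} if $\Hom(\one,\Lambda)$ is one-dimensional. The modular invariant irreducible local extensions of $\cA^G\otimes\cA^G$ correspond to the connected commutative Q-systems of dimension $\dim\Rep\cA^G$ in $\Rep\cA^G\boxtimes(\Rep\cA^G)^\rev$ \cite{BKL}. We call these Q-systems \emph{modular invariant}.

\begin{thm}
\label{thm_nets}
Let $A$ range over the simple $G$-equivariant Q-systems in $\Rep\cA$.
\begin{enumerate}
\item We have $\dim\Theta^G_\alpha(A)_g=\dim\Rep\cA$ for every $g\in G$, and $\Ind\Theta^G_\alpha(A)$ is always modular invariant.
\item $\Theta_\alpha^G$ is a bijection from the equivariant Morita classes of such $A$ onto the unitary isomorphism classes of connected $G$-commutative equivariant Q-systems in $D(\cC)$ of dimension $|G|\dim\Rep\cA$.
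\item A modular invariant Q-system is isomorphic to some $\Ind\Theta^G_\alpha(A)$ if and only if its largest subalgebra in $\Rep(G\times G)$ is the algebra of functions on $(G\times G)/\Delta(G)$.
\end{enumerate}
\begin{proof}
Categorical and Frobenius--Perron dimensions agree here. So (1) follows from Theorem \ref{thm_dimension} and \cite[Theorem 4.25]{Oik}.

(2) By \cite[Section 3]{CGGH}, a connected Frobenius algebra in a unitary fusion category is isomorphic to a Q-system, and isomorphic connected Q-systems are unitarily isomorphic. A connected Q-system is simple. In view of (1) and Corollary \ref{cor_finite}, it remains to show that every equivariant module category comes from a Q-system. Take a simple object $M'$ of its equivariantization and put $A=\iEnd(M')$. Then $(A,z)$ is connected in $\cB^G$. Its dimension is positive, so it is Frobenius by the proof of Proposition \ref{prop_special}. Hence it is isomorphic to a Q-system in $\cB^G$, which is an equivariant Q-system in $\cB$.

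(3) Regard a modular invariant Q-system $\Lambda'$ as a $(G\times G)$-commutative equivariant algebra in $\cC\boxtimes\cC^\rev$. The subalgebra in question is $\Hom_{\cC\boxtimes\cC^\rev}(\one,\Lambda')$. For $\Lambda'=\Ind\Theta^G_\alpha(A)$ it has the stated form, because $\Theta^G_\alpha(A)$ is connected.

Conversely, suppose that it has this form, and let $p$ be a minimal idempotent with stabilizer $\Delta(G)$. Commutativity shows that $p$ is central. It also shows that, on the component $\Lambda'_x$ with $x\in G\times G$, right multiplication by $p$ equals left multiplication by the translate $x\cdot p$. So $p\Lambda'_x=0$ unless $x\in\Delta(G)$. Thus $\Lambda\coloneqq p\Lambda'$ is a connected $G$-commutative equivariant Q-system in $D(\cC)$, and $\Lambda'\cong\Ind\Lambda$. Its dimension is $|G|^{-1}\dim\Rep\cA^G=|G|\dim\Rep\cA$, so (2) applies.
\end{proof}
\end{thm}

\end{document}
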